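\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}

\title{Lower bounds for counting \texorpdfstring{$\Hol(A_5)$}{Hol(A5)}-fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

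\begin{document}

\begin{abstract}
We prove the lower bound in Malle's conjecture, over every number field, for the holomorph of $A_5$ acting primitively on $60$ points and for infinitely many related non-solvable groups. Over $\Q$ we also obtain the predicted lower bound, logarithms included, for Galois $S_5$-fields and for a family of direct products.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a number field and $G\subseteq S_n$ a transitive group. Write $N_k(G,X)$ for the number of extensions of $k$ of degree $n$ with Galois group $G$ and discriminant of norm at most $X$. Malle \cite{Mal02,Mal04} conjectured that
\[N_k(G,X)\sim cX^{1/a}(\log X)^{b-1}.\]
Here $a$ is the least index of a non-trivial element of $G$, and $b$ counts the conjugacy classes of that index up to the cyclotomic action. (For some groups $b$ has to be increased \cite{Klu05}.) The asymptotic is known for abelian groups \cite{Wri89}, for $S_3,S_4,S_5$ \cite{DH71,Bha05,Bha10,BSW}, and for many products and extensions built from these \cite{Wan21,ALOWW}. Even the lower bound is open for most non-solvable primitive groups. We prove it for the holomorph $\Hol(A_5)=A_5\rtimes\Aut(A_5)$, which acts primitively on the $60$ elements of $A_5$ and has $a=27$ and $b=1$.

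\begin{theorem}\label{thm:main}
Let $k$ be a number field. Then for all large $X$,
\[N_k(\Hol(A_5),X)\gg_k X^{1/27}.\]
\end{theorem}

The bounds previously available for this group come from specialising regular Galois covers \cite{Deb17,PTW20}, and have much smaller exponents. For example, the indices of the branch points of a degree $60$ cover of the line add up to at least $118$, so the usual count of its specialisations over $\Q$ cannot give more than $X^{1/59}$. The inductive asymptotics of \cite{ALOWW} do not apply, because $\Hol(A_5)$ is generated by its elements of least index. Among the non-solvable primitive groups with that property, the only ones for which we have found the lower bound in the literature are isomorphic to $S_5$.

Theorem \ref{thm:main} belongs to an infinite family. For $r\geq1$ consider the fibre power
\[G_r=\{(g_1,\dots,g_r)\in S_5^r:\sgn g_1=\dots=\sgn g_r\}\cong A_5^r\rtimes C_2,\]
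and let $\Omega_r$ be the set of its $60^{r-1}$ cosets modulo the diagonal copy of $S_5$. The group $G_2$ acting on $\Omega_2$ is $\Hol(A_5)$.

\begin{theorem}\label{thm:family}
Let $k$ be a number field and $r\geq2$. Let $B\subseteq S_m$ be a transitive group which occurs as a Galois group over $k$, and let $G=G_r\wr B$ act on $\Omega_r^m$. Then
\[a=\tfrac12\cdot60^{(r-1)m}(1-10^{1-r}),\qquad b=1,\]
and $N_k(G,X)\gg X^{1/a}$ for all large $X$.
\end{theorem}

For $r=2$ all of these groups are primitive. To construct the fields we need many tuples of quintic fields which share a quadratic resolvent. The next result provides them.

\begin{theorem}\label{thm:tuples}
Let $k$ be a number field and $r\geq1$. Let $T$ be a finite set of places of $k$ containing those above $2,3,5$ and $\infty$, and choose a quintic \'etale algebra at each place of $T$. Then there is a finite set $S$ of primes, disjoint from $T$, with the following property. For all large $Y$ there are $\gg Y$ tuples $(K_1,\dots,K_r)$ of pairwise non-isomorphic $S_5$-quintic extensions of $k$ such that:
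\begin{enumerate}
\item the $K_i$ have the same quadratic resolvent;
\item the $K_i$ have the chosen completions at $T$;
\item in each $K_i$, the inertia type at a prime of $S$ is trivial or a double transposition, and at a prime outside $S\cup T$ it is trivial or a transposition;
\item the product $\fd$ of the ramified primes outside $S\cup T$ has $\cN(\fd)\leq Y$.
\end{enumerate}
\end{theorem}

The ideal $\fd$ does not depend on $i$, as it is the part of the discriminant of the resolvent prime to $T$.

We know of no parametrisation of such tuples, even for $r=2$, and we do not use one. Theorem \ref{thm:tuples} concerns the $r$th factorial moment of the number of quintic fields with a given resolvent. Only the first moment is known \cite{Bha10,BSW}, and a small first moment is compatible with no two fields having the same resolvent. However, the resolvent does not see ramification with even inertia. Each prime at which we allow it nearly doubles the number of quintic fields and creates no new resolvents. Finitely many such primes make the first moment exceed $2r$, and convexity then gives the right order of magnitude. Erd\H{o}s \cite{Erd36} forced coincidences among sums of powers in a similar way, by making a local density large. Auxiliary ramified primes also appear, together with class field theory, in Kl\"uners's lower bound for dihedral groups \cite{Klu06}.

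The same ramification accounts for the logarithms in Malle's conjecture once the auxiliary primes are allowed to vary.

\begin{theorem}\label{thm:logs}
Let $G=S_n\times J_1\times\dots\times J_h$, where $2\leq n\leq5$, $h\geq0$, and each $J_j$ is $S_2$, $S_3$, $S_4$ or $G_r$ for some $r\geq1$. The following hold for all large $X$.
\begin{enumerate}
\item The number of Galois extensions of $\Q$ with group $G$ and absolute discriminant at most $X$ is
\[\gg X^{2/|G|}(\log X)^{b-1},\]
where $b$ is the number of conjugacy classes of involutions in $G$.
\item Suppose that every $J_j$ is a symmetric group. The number of Galois extensions of $\Q$ with group $G$ whose ramified primes have product at most $X$ is
\[\gg X(\log X)^{b'-1},\]
where $b'$ is the number of non-trivial conjugacy classes in $G$.
\end{enumerate}
\end{theorem}

The first bound has the order predicted by Malle. The second has the order predicted by the extension of his conjecture to other counting functions \cite{EV05,LS24}. For $G=S_5$ they read $X^{1/60}\log X$ and $X(\log X)^5$.

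In the proof we keep the product of the auxiliary primes below a small power of $X$. Any power saving in the count of fields is then sufficient, and the restriction costs only a constant factor. This device is due to Loughran and Paterson \cite{LP25} in the setting of Malle's conjecture, where it gives the predicted lower bound for $A_4$-quartic fields, and to Frei, Loughran and Sofos \cite{FLS18} for conic bundles.

All of our results are lower bounds, and we do not prove matching upper bounds. For Galois extensions with group $G_r$ itself, $r\geq2$, we obtain the predicted power of $X$ (Remark \ref{rem:actions}) but not the predicted power of $\log X$. The proof of Theorem \ref{thm:logs} needs the direct factor $S_n$.

\subsection{Relation to the Cohen--Lenstra heuristics}
Let $H$ be a finite group with a subgroup $H_0$ of index $2$, and suppose that $H$ is generated by the involutions outside $H_0$. Call an extension $M$ of a quadratic field $F$ an \emph{$(H,H_0)$-extension} if $M/\Q$ is Galois and some isomorphism $\Gal(M/\Q)\cong H$ takes $\Gal(M/F)$ to $H_0$. Wood \cite{Woo19} conjectured that the average number of unramified $(H,H_0)$-extensions is infinite whenever these involutions form more than one conjugacy class. Bhargava \cite{Bha14} proved this for $H=S_n\times C_2$ and $H_0\cong S_n$ with $n=3,4,5$. Theorem \ref{thm:tuples} gives infinitely many further non-solvable cases.

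\begin{corollary}\label{cor:wood}
Let $r\geq1$, let $H=G_r\times\{\pm1\}$ and let $H_0=\{(g,\sgn g):g\in G_r\}$. Order either the real or the imaginary quadratic fields by absolute discriminant. Then the average number of everywhere unramified $(H,H_0)$-extensions is infinite.
\end{corollary}

\subsection{Overview of the paper}
The group theory and the convexity inequality are collected in \S\ref{sec:groups}. Theorem \ref{thm:tuples} is proved in \S\ref{sec:tuples}, and Theorems \ref{thm:main} and \ref{thm:family} are deduced from it in \S\ref{sec:hol}. Theorem \ref{thm:logs} occupies \S\ref{sec:galois}, and Corollary \ref{cor:wood} is proved in \S\ref{sec:wood}.

\subsection{Notation and conventions}
Fields are counted up to isomorphism over the base field. We write $\Gamma_k$ for the absolute Galois group of $k$, $\cN$ for the absolute norm of an ideal, and $\omega(u)$ for the number of prime factors of $u$. Homomorphisms from $\Gamma_k$ are continuous.

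The index $\ind(g)$ of a permutation is its degree minus its number of cycles. It is the least number of transpositions with product $g$, so $\ind(gg')\leq\ind(g)+\ind(g')$. The \emph{inertia type} of a homomorphism $\Gamma_k\to G$ at a prime where it is at most tamely ramified is the conjugacy class of the image of a generator of tame inertia. Whenever we use this term, the class will not depend on the generator. If $G\subseteq S_n$, the exponent of the prime in the discriminant of the associated degree $n$ algebra is the index of the inertia type.

Implied constants may depend on the base field, the groups and any fixed local conditions.

\section{Fibre powers of \texorpdfstring{$S_5$}{S5}}\label{sec:groups}

Fix a transposition $\tau\in S_5$ and put $t=(\tau,\dots,\tau)\in G_r$. We write $\sgn:G_r\to\{\pm1\}$ for the common sign of the coordinates.

\subsection{Generation}

\begin{lemma}\label{lem:normal}
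The conjugacy class of $t$ in $G_r$ is the set of all $r$-tuples of transpositions. Every proper normal subgroup of $G_r$ lies in $A_5^r$. In particular the conjugates of $t$ generate $G_r$.
\end{lemma}
\begin{proof}
The first claim holds because $A_5$ permutes the transpositions transitively. Suppose that a normal subgroup $N$ contains an odd element $g$. For each $i$, choose $x$ in the $i$th copy of $A_5$ which does not commute with $g_i$. Then $[g,x]$ is a non-trivial element of $N$ lying in that copy. Since $A_5$ is simple, $N$ contains the whole copy. Thus $N$ contains $A_5^r$ and $g$, and so $N=G_r$.
\end{proof}

\begin{lemma}\label{lem:independent}
Let $K_1,\dots,K_r$ be pairwise non-isomorphic $S_5$-quintic extensions of $k$ with the same quadratic resolvent, and let $\varphi_i:\Gamma_k\to S_5$ correspond to $K_i$. Then $(\varphi_1,\dots,\varphi_r)$ has image $G_r$.
\end{lemma}
\begin{proof}
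Let $F$ be the resolvent. The image lies in $G_r$ and contains an odd element. Every automorphism of $S_5$ is inner, so the $\varphi_i$ have distinct kernels. Their restrictions to $\Gamma_F$ are therefore surjections onto the non-abelian simple group $A_5$ with distinct kernels. By Goursat's lemma and induction on $r$, they map $\Gamma_F$ onto $A_5^r$.
\end{proof}

\subsection{Malle's invariants}
Each coset in $\Omega_r$ has a unique representative $(x_1,\dots,x_{r-1},1)$, and this has $x_i\in A_5$. In these coordinates $g\in G_r$ acts by $x_i\mapsto g_ix_ig_r^{-1}$. As $\Aut(A_5)=S_5$, this identifies $G_2$ with $\Hol(A_5)$.

\begin{lemma}\label{lem:index}
Let $r\geq2$ and let $B\subseteq S_m$ be transitive. Then $G_r\wr B$ acts faithfully on $\Omega_r^m$. Its non-trivial elements of least index are the conjugates of
\[t_1=(t,1,\dots,1)\in G_r^m,\]
and $\ind(t_1)=\frac12\cdot60^{(r-1)m}(1-10^{1-r})$.
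\end{lemma}
\begin{proof}
An element of $G_r$ with a fixed point in $\Omega_r$ is conjugate to some $(g,\dots,g)$, and then it has $|C_{A_5}(g)|^{r-1}$ fixed points. For $g$ of cycle type $2$, $2^2$, $3$, $4$, $5$, $3\cdot2$ the centraliser $C_{A_5}(g)$ has order $6,4,3,2,5,3$ respectively. So a non-trivial element of $G_r$ fixes a proportion at most $10^{1-r}$ of $\Omega_r$, with equality exactly for the conjugates of $t$.

For an element of $G_r^m$ these proportions multiply. A fixed point of an element lying over $\pi\in B$ is determined by one coordinate from each cycle of $\pi$, so for $\pi\neq1$ the proportion is at most $60^{1-r}$. Thus every non-trivial element of $G_r\wr B$ fixes a proportion at most $10^{1-r}$ of $\Omega_r^m$, with equality exactly for the conjugates of $t_1$. Finally, the index of a permutation is at least half the number of points that it moves, with equality for involutions.
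\end{proof}

\subsection{Counting tuples in a fibre}

\begin{lemma}\label{lem:convex}
Let $f$ be a function on a finite set $\cK$ which takes at most $N$ values, where $N$ is a positive integer. If $\#\cK\geq2rN$, then the number of $r$-tuples of distinct elements of $\cK$ on which $f$ is constant is at least
\[\frac{(\#\cK)^r}{2^rN^{r-1}}.\]
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_N\geq0$ be the sizes of the fibres, padded with zeros if necessary. A fibre of size $x$ contributes at least $\max(x-r,0)^r$ tuples. This is a convex function of $x$, so by Jensen's inequality the total is at least $N(\#\cK/N-r)^r$. By hypothesis $\#\cK/N-r\geq\#\cK/(2N)$.
\end{proof}

\section{Quintic fields with a common resolvent}\label{sec:tuples}

\subsection{Preliminaries}
For each place $v$ of $k$, let $\Sigma_v$ be a non-empty set of isomorphism classes of \'etale $k_v$-algebras of degree $n$. Define
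\[m_v(\Sigma_v)=\begin{cases}
\displaystyle\Big(1-\frac1{\cN(v)}\Big)\sum_{A\in\Sigma_v}\frac{1}{\#\Aut(A)\,\cN(\operatorname{disc}A)},&v\text{ finite},\\[3ex]
\displaystyle\sum_{A\in\Sigma_v}\frac1{\#\Aut(A)},&v\text{ infinite}.
\end{cases}\]
Call $\Sigma=(\Sigma_v)$ \emph{acceptable} if, for all but finitely many $v$, the set $\Sigma_v$ contains every algebra whose inertia type is trivial or a transposition. We use the following theorem of Bhargava, Shankar and Wang.

\begin{proposition}[{\cite[Thm.~2]{BSW}}]\label{prop:BSW}
Let $2\leq n\leq5$ and let $\Sigma$ be acceptable. Count the degree $n$ extensions $K/k$ with group $S_n$, with $K\otimes k_v\in\Sigma_v$ for all $v$, and with discriminant of norm at most $Z$, giving each the weight $1/\#\Aut(K/k)$. As $Z\to\infty$, the total is asymptotic to
\[\frac12\operatorname*{Res}_{s=1}\zeta_k(s)\prod_vm_v(\Sigma_v)\cdot Z.\]
\end{proposition}

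The masses that we need are given by the following standard calculation.

\begin{lemma}\label{lem:mass}
Let $\fp\nmid n!$ be a prime of norm $q$ and let $c$ be a conjugacy class of $S_n$. If $\Sigma_\fp$ consists of the algebras of inertia type $c$, then
\[m_\fp(\Sigma_\fp)=(1-q^{-1})q^{-\ind(c)}.\]
\end{lemma}
\begin{proof}
Each algebra in $\Sigma_\fp$ has discriminant of norm $q^{\ind(c)}$. The sum of $1/\#\Aut(A)$ is $1/n!$ times the number of homomorphisms $\Gamma_{k_\fp}\to S_n$ of inertia type $c$. These correspond to the pairs $(g,f)\in c\times S_n$ with $fgf^{-1}=g^q$. Since $g^q$ is conjugate to $g$, there are $n!/\#c$ choices of $f$ for each $g$, and hence $n!$ pairs.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tuples}}
For now let $S$ be any finite set of primes disjoint from $T$. Let $\cK_S(Y)$ be the set of $S_5$-quintic extensions of $k$ satisfying conditions (2), (3) and (4) of the theorem. Let $D_T$ be the product of the norms of the discriminants of the chosen algebras at the finite places of $T$.

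We sort $\cK_S(Y)$ by the set $U\subseteq S$ of primes in $S$ that ramify. For given $U$, conditions (2) and (3) define an acceptable collection, and condition (4) says that the discriminant has norm at most
\[Z=YD_T\prod_{\fp\in U}\cN(\fp)^2.\]
By Lemma \ref{lem:mass}, the mass at a prime $\fp\notin T$ of norm $q$ is
\[\begin{cases}
(1-q^{-1})q^{-2},&\fp\in U,\\
1-q^{-1},&\fp\in S\setminus U,\\
1-q^{-2},&\fp\notin S.
\end{cases}\]
The factors $q^{-2}$ for $\fp\in U$ cancel against $Z$, so all subsets $U$ contribute equally. Proposition \ref{prop:BSW} gives
\begin{equation}\label{eq:first}
\#\cK_S(Y)\sim c_0Y\prod_{\fp\in S}\frac{2}{1+\cN(\fp)^{-1}},
\end{equation}
where $c_0>0$ does not depend on $S$. Each factor in the product is at least $7/4$, since $\cN(\fp)\geq7$.

A double transposition is even, so the resolvent of a field in $\cK_S(Y)$ is unramified at $S$. The discriminant of the resolvent is therefore $\fd$ times an ideal determined by the completions at $T$. By Proposition \ref{prop:BSW} with $n=2$, there are at most $\lceil C_0Y\rceil$ such quadratic extensions, where $C_0$ is also independent of $S$.

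Now fix $S$ so large that $c_0(7/4)^{\#S}>2rC_0$. By \eqref{eq:first}, for large $Y$ we may apply Lemma \ref{lem:convex} to the function sending a field in $\cK_S(Y)$ to its resolvent, with $N=\lceil C_0Y\rceil$. This gives at least $r^rN\gg Y$ tuples with the required properties. \qed

\section{Counting \texorpdfstring{$\Hol(A_5)$}{Hol(A5)}-fields}\label{sec:hol}

\subsection{Tuples to fields}
The following bound holds in every transitive action.

\begin{proposition}\label{prop:anyaction}
Let $r\geq1$ and let $B\subseteq S_m$ be a transitive group which occurs as a Galois group over $k$. Give $G=G_r\wr B$ any faithful transitive action. Then $N_k(G,X)\gg X^{1/\ind(t_1)}$ for all large $X$.
\end{proposition}
\begin{proof}
Fix an extension $k'/k$ of degree $m$ with group $B$. Choose a prime $\fq\nmid30$ of $k$ which splits completely in $k'$, say as $\fq_1\cdots\fq_m$. Apply Theorem \ref{thm:tuples} over $k'$, with all the $\fq_i$ in $T$. At $\fq_1$ we prescribe an algebra whose inertia type is a transposition, and at the other places of $T$ we prescribe the split algebra. By Lemmas \ref{lem:normal} and \ref{lem:independent} we obtain $\gg Y$ surjections $\varphi:\Gamma_{k'}\to G_r$. Each has inertia type $t$ at $\fq_1$ and at the primes dividing $\fd$, where $\cN(\fd)\leq Y$, and is unramified at all other primes outside $S$.

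We induce $\varphi$ to $k$. Choose representatives $\gamma_1=1,\gamma_2,\dots,\gamma_m$ for $\Gamma_k/\Gamma_{k'}$. For $\sigma\in\Gamma_k$ write $\sigma\gamma_i=\gamma_{\pi(i)}\sigma_i$, with $\pi\in B$ and $\sigma_i\in\Gamma_{k'}$. Viewing $G$ as a group of permutations of $G_r\times\{1,\dots,m\}$, we define a homomorphism $\Phi:\Gamma_k\to G$ by
\[\Phi(\sigma)(g,i)=(\varphi(\sigma_i)g,\pi(i)).\]
Let $\fp\nmid30$ be a prime of $k$ unramified in $k'$, and let $\sigma$ lift a generator of tame inertia at $\fp$. Then $\pi=1$, so $\Phi$ is at most tamely ramified at $\fp$. Each $\sigma_i=\gamma_i^{-1}\sigma\gamma_i$ lifts a generator of tame inertia at a prime of $k'$ above $\fp$, and a prime of residue degree $f$ over $\fp$ occurs for $f$ values of $i$.

We first check that $\Phi$ is surjective. Its image maps onto $B$. Taking $\fp=\fq$, we see that the image contains an element of $G_r^m$ which is conjugate to $t$ in one coordinate and trivial in the others. Since $B$ is transitive, we may suppose that this coordinate is the first. The group $\Phi(\Gamma_{k'})$ normalises the first copy of $G_r$, and acts on it by conjugation through the surjection $\varphi$. By Lemma \ref{lem:normal} the image contains this copy. It therefore contains $G_r^m$, and so equals $G$.

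Let $L/k$ be the field attached to $\Phi$ by the given action. Let $\fp$ be unramified in $k'$ and not below $S\cup T$. The inertia of $\Phi$ at $\fp$ is generated by a product of $v_\fp(N_{k'/k}\fd)$ conjugates of $t_1$. By subadditivity of the index,
\[v_\fp(\operatorname{disc}L/k)\leq\ind(t_1)\,v_\fp(N_{k'/k}\fd).\]
At each of the finitely many remaining primes, the exponent of the discriminant is bounded in terms of $k$ and $[L:k]$. Hence $\cN(\operatorname{disc}L/k)\ll Y^{\ind(t_1)}$.

Finally, $\Phi$ determines $\varphi$, and $L$ determines the kernel of $\Phi$. So each $L$ arises at most $\#\Aut(G)$ times. The result follows on taking $Y$ to be a small constant times $X^{1/\ind(t_1)}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:family}}
Lemma \ref{lem:index} shows that $a=\ind(t_1)$ has the stated value and that only one conjugacy class attains it, so that $b=1$. Proposition \ref{prop:anyaction} now gives Theorem \ref{thm:family}. Theorem \ref{thm:main} is the case $r=2$, $m=1$. \qed

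\begin{remark}\label{rem:actions}
Proposition \ref{prop:anyaction} gives $N_k(G,X)\gg X^{1/a}$ in every action for which $t_1$ has least index. One example is the regular action of $G_r\wr B$, since $t_1$ is an involution. Another is the action of $G_2\subseteq S_5\times S_5$ on $25$ points. There $t$ has index $8$, a $3$-cycle in one coordinate has index $10$, and the remaining non-trivial classes fix at most $5$ points. So $b=1$, and we obtain the predicted lower bound $X^{1/8}$.
\end{remark}

\section{Counting Galois fields}\label{sec:galois}

In this section the base field is $\Q$. An \emph{$S_n$-field} is a field $K$ of degree $n$ with Galois group $S_n$, and $\Delta_K$ is its discriminant.

\subsection{Prescribing the small primes}
We need a version of the field count which is uniform in the local conditions. Put $M_n(p)=\sum_cp^{-\ind(c)}$, the sum being over the conjugacy classes of $S_n$. Thus $M_n(p)=1+p^{-1}+O(p^{-2})$.

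\begin{proposition}\label{prop:uniform}
Let $2\leq n\leq5$. There are constants $\alpha_n,\delta,A>0$ with the following property. Let $P$ be squarefree and coprime to $30$, and for each $p\mid P$ let $\Sigma_p$ be a set of conjugacy classes of $S_n$. The number of totally real $S_n$-fields with $\Delta_K\leq Z$, which are unramified at $2,3,5$ and have inertia type in $\Sigma_p$ at each $p\mid P$, is
\[\alpha_nZ\prod_{p\mid P}\frac{\sum_{c\in\Sigma_p}p^{-\ind(c)}}{M_n(p)}+O(P^AZ^{1-\delta}),\]
with an absolute implied constant.
\end{proposition}
\begin{proof}
The corresponding estimate with a single splitting type prescribed at each prime is known. It is elementary for $n=2$ and is due to Taniguchi and Thorne \cite{TT13} for $n=3$. For $n=4,5$ it is proved by Cho and Kim \cite[\S\S6--7]{CK}; for $n=5$ see also \cite[\S2]{MTT}, which extends \cite[Thm.~5.1]{EPW17}. The densities are proportional to the masses in Lemma \ref{lem:mass}. At a tame prime the splitting type determines the inertia type. We therefore sum over $O(17^{\omega(P)})$ choices of splitting types, and absorb this factor by increasing $A$.
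\end{proof}

Write $\Delta_K^{>z}$ for the part of $|\Delta_K|$ composed of primes greater than $z$.

\begin{lemma}\label{lem:sieve}
There are absolute constants $c_1>0$ and $0<\eta\leq1$ such that the following holds for $2\leq n\leq5$ and all large $Y$. Let $7\leq z\leq Y^\eta$, let $m\leq z$ be squarefree and coprime to $30$, and choose a conjugacy class $c_p$ of $S_n$ for each $p\mid m$. Then at least $c_1Y/\log z$ totally real $S_n$-fields $K$ have inertia type $c_p$ at each $p\mid m$, are unramified at every other $p\leq z$, and satisfy $Y/2<\Delta_K^{>z}\leq Y$.
\end{lemma}
\begin{proof}
Put $m^*=\prod_{p\mid m}p^{\ind(c_p)}\leq z^4$. Consider the totally real $S_n$-fields which are unramified at $2,3,5$, have the given inertia types at the primes dividing $m$, and satisfy $m^*Y/2<\Delta_K\leq m^*Y$. Let $d$ be squarefree and coprime to $30m$. By Proposition \ref{prop:uniform}, the number of these fields with $d\mid\Delta_K$ is
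\[\frac{\alpha_nY}{2}\prod_{p\mid m}M_n(p)^{-1}\prod_{p\mid d}\big(1-M_n(p)^{-1}\big)+O\big((zd)^Az^4Y^{1-\delta}\big).\]
We sieve out the primes $5<p\leq z$ with $p\nmid m$. This is a sieve of dimension one, uniformly in $m$. Apply the fundamental lemma \cite[Lem.~6.3]{IK04} at level $z^s$, where $s$ is a sufficiently large absolute constant. The number of fields that remain is at least
\[\frac{\alpha_nY}{4}\prod_{5<p\leq z}M_n(p)^{-1}-O\big(z^{s+A(s+1)+4}Y^{1-\delta}\big).\]
The first term is $\gg Y/\log z$ by Mertens's theorem. The second is $O(Y^{1-\delta/2})$ if $\eta$ is small enough. The remaining fields have $\Delta_K=m^*\Delta_K^{>z}$, which gives the last condition.
\end{proof}

\subsection{Counting in one factor}
We treat the two parts of Theorem \ref{thm:logs} together. In part (1), call a group element \emph{light} if its order is at most $2$. In part (2), call every element light. Let $\kappa(J)$ be the number of light conjugacy classes of a group $J$, including the trivial class. Then $\kappa$ is multiplicative on direct products, and $\kappa(G)-1$ equals $b$ or $b'$ respectively.

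In part (1) we have
\begin{equation}\label{eq:kappa}
\kappa(G_r)=2^r+1.
\end{equation}
Indeed, the odd involutions form the class of $t$, and the even light elements form $2^r$ classes because $A_5$ has a single class of involutions.

For a homomorphism $\varphi:\Gamma_\Q\to J$ unramified at $2,3,5$, where $J$ is $G$ or one of its factors, define
\[q(\varphi)=\prod_{p\text{ ramified}}p^{w_p},\qquad w_p=\begin{cases}1,&\text{if inertia at $p$ has a light generator},\\2,&\text{otherwise}.\end{cases}\]
Suppose that $\varphi$ maps onto $G$. A prime with ramification index $e$ has exponent $|G|(1-1/e)$ in the discriminant of the Galois field cut out by $\varphi$. So in part (1) that discriminant is at most $q(\varphi)^{|G|/2}$ in absolute value. In part (2), $q(\varphi)$ is the product of the ramified primes. Each field comes from $\#\Aut(G)$ surjections, so it suffices to prove that
\begin{equation}\label{eq:goal}
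\#\{\varphi:\Gamma_\Q\twoheadrightarrow G\text{ unramified at }2,3,5:q(\varphi)\leq X\}\gg X(\log X)^{\kappa(G)-2}.
\end{equation}

We fix some auxiliary primes. By the upper bound sieve there is an absolute constant $C_1$ such that, for $2\leq z\leq Y$, at most $\lfloor C_1Y/\log z\rfloor$ positive integers up to $Y$ have no prime factor $p\leq z$. Choose distinct primes $\ell_0,\dots,\ell_h>5$. Choose a squarefree integer $m_1$, coprime to $30\ell_0\cdots\ell_h$, such that
\begin{equation}\label{eq:m1}
2^{\omega(m_1)}c_1\geq2rC_1
\end{equation}
whenever $G_r$ is one of the $J_j$. Put $m_0=m_1\ell_0\cdots\ell_h$. Given $z$, call a positive integer $u$ \emph{admissible} if it is squarefree, coprime to $30m_0$, and at most $z/m_0$.

In a symmetric group we write $t$ for a transposition. A surjection onto $S_d$ has one associated $S_d$-field, and a surjection onto $G_r$ has $r$ associated $S_5$-fields. For $1\leq j\leq h$ and admissible $u$, let $\cF_j(u,Y)$ be the set of surjections $\varphi:\Gamma_\Q\to J_j$ such that:
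\begin{enumerate}
\item[(a)] $\varphi$ has inertia type $t$ at $\ell_j$ and is unramified at $\ell_i$ for $i\neq j$;
\item[(b)] $\varphi$ has light inertia type at each $p\mid m_0u$ and is unramified at every other $p\leq z$;
\item[(c)] $\Delta_K^{>z}$ is the same for all associated fields $K$, and lies in $(Y/2,Y]$.
\end{enumerate}

\begin{lemma}\label{lem:factor}
Let $Y$ be large, let $z\leq Y^\eta$ and let $u$ be admissible. Then
\[\#\cF_j(u,Y)\gg\kappa(J_j)^{\omega(u)}\frac{Y}{\log z},\]
uniformly in $u$ and $z$. For $\varphi\in\cF_j(u,Y)$, the part of $q(\varphi)$ composed of primes greater than $z$ is at most $Y$.
\end{lemma}
\begin{proof}
We begin with the second claim. Let $D$ be the common value in (c). If $p$ exactly divides $D$, then every associated field has a transposition as its inertia type at $p$, and so $w_p=1$. If $p^2\mid D$ then $w_p\leq2$. Thus the part in question divides $D$.

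Suppose that $J_j$ is a symmetric group. Apply Lemma \ref{lem:sieve} with $m=m_0u$. We prescribe a transposition at $\ell_j$, the trivial class at the other primes dividing $m_0$, and arbitrary light classes at the primes dividing $u$. The $\kappa(J_j)^{\omega(u)}$ choices give disjoint sets of fields, and the bound follows.

It remains to treat $J_j=G_r$ with $r\geq2$, which occurs only in part (1). Write $u=u_1u_2$. Let $\cK$ be the set of totally real $S_5$-fields with $Y/2<\Delta_K^{>z}\leq Y$ whose inertia type is a transposition at each $p\mid\ell_ju_1$, is trivial or a double transposition at each $p\mid m_1u_2$, and is trivial at every other $p\leq z$. Lemma \ref{lem:sieve} gives
\[\#\cK\geq2^{\omega(m_1)+\omega(u_2)}\frac{c_1Y}{\log z}.\]
The function $K\mapsto\Delta_K^{>z}$ takes at most $\lfloor C_1Y/\log z\rfloor$ values on $\cK$. By \eqref{eq:m1} and Lemma \ref{lem:convex}, it is constant on $\gg2^{r\omega(u_2)}Y/\log z$ tuples of $r$ distinct fields.

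For $K\in\cK$ the discriminant $\Delta_K$ is $\ell_ju_1\Delta_K^{>z}$ times a square. So the fields in such a tuple have the same quadratic resolvent, and by Lemma \ref{lem:independent} they give an element of $\cF_j(u,Y)$. This element determines the tuple and the divisor $u_1$. Finally, by \eqref{eq:kappa},
\[\sum_{u_1u_2=u}2^{r\omega(u_2)}=(2^r+1)^{\omega(u)}=\kappa(G_r)^{\omega(u)}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:logs}}
Put $z=X^{\eta/(4h+4)}$. Let $Y_1,\dots,Y_h$ be powers of $2$ with
\begin{equation}\label{eq:range}
X^{1/(4h+4)}\leq Y_j\leq X^{1/(2h+2)}.
\end{equation}
For admissible $u$, let $\cW(u)$ be the set of tuples $w=(\varphi_1,\dots,\varphi_h,(c_p)_p)$, where $\varphi_j\in\cF_j(u,Y_j)$ and the $c_p$ are light conjugacy classes of $S_n$, trivial for $p\nmid u$. Let $\cW$ be the union of the $\cW(u)$. For $w\in\cW$, let $e(w)$ be the product of the primes $p\leq z$ with $p\nmid m_0$ at which $c_p$ is non-trivial or some $\varphi_j$ is ramified. If $w\in\cW(u)$ then $e(w)\mid u$. In particular $e(w)$ is admissible.

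\begin{lemma}\label{lem:harmonic}
We have
\[\sum_{w\in\cW}\frac1{e(w)}\gg Y_1\cdots Y_h(\log X)^{\kappa(G)-h-1}.\]
\end{lemma}
\begin{proof}
Lemma \ref{lem:factor} gives $\#\cW(u)\gg\kappa(G)^{\omega(u)}Y_1\cdots Y_h(\log z)^{-h}$. The sum of $\kappa(G)^{\omega(u)}/u$ over admissible $u$ is $\gg(\log z)^{\kappa(G)}$, by the standard estimate for sums of multiplicative functions. Hence
\[\sum_{u\text{ admissible}}\frac{\#\cW(u)}{u}\gg Y_1\cdots Y_h(\log z)^{\kappa(G)-h}.\]
On the other hand, the left side is at most
\[\sum_{w\in\cW}\ \sum_{\substack{u\leq z\\e(w)\mid u}}\frac1u\leq(1+\log z)\sum_{w\in\cW}\frac1{e(w)}.\]
Since $\log z\asymp\log X$, the claim follows.
\end{proof}

We now add the factor $S_n$. For $w\in\cW$ put
\[Y_0=\frac{X}{m_0e(w)Y_1\cdots Y_h}.\]
As $m_0e(w)\leq z$, it follows from \eqref{eq:range} that $Y_0\geq X^{1/2}$, and so $z\leq Y_0^\eta$. Apply Lemma \ref{lem:sieve} with $Y=Y_0$ and $m=m_0e(w)$. We prescribe a transposition at $\ell_0$, the trivial class at the other primes dividing $m_0$, and $c_p$ at each $p\mid e(w)$. This gives $\gg Y_0/\log X$ surjections $\varphi_0:\Gamma_\Q\to S_n$. For each of them put
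\[\varphi=(\varphi_0,\varphi_1,\dots,\varphi_h):\Gamma_\Q\to G.\]

The image of $\varphi$ maps onto every factor of $G$. Inertia at $\ell_j$ gives an element of the image which is conjugate to $t$ in the $j$th factor and trivial in the others. The conjugates of $t$ generate that factor, so $\varphi$ is surjective.

Among the primes $p\leq z$, only those dividing $m_0e(w)$ ramify in $\varphi$, and their inertia is light. At a prime $p>z$, the exponent in $q(\varphi)$ is at most the sum of the exponents in the $q(\varphi_j)$. The second claim of Lemma \ref{lem:factor} holds for $\varphi_0$ with the same proof. Therefore
\[q(\varphi)\leq m_0e(w)Y_0Y_1\cdots Y_h=X.\]

The homomorphism $\varphi$ determines both $\varphi_0$ and $w$. By Lemma \ref{lem:harmonic}, the number of $\varphi$ that we have constructed is
\[\gg\frac{X}{Y_1\cdots Y_h\log X}\sum_{w\in\cW}\frac1{e(w)}\gg X(\log X)^{\kappa(G)-h-2}.\]
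There are $\gg(\log X)^h$ choices of $(Y_1,\dots,Y_h)$ in \eqref{eq:range}, and by (c) different choices give different homomorphisms. Summing over them proves \eqref{eq:goal}, and with it Theorem \ref{thm:logs}. \qed

\section{Interpretation via unramified extensions}\label{sec:wood}

The fields in Theorem \ref{thm:tuples} give $A_5^r$-extensions of a quadratic field which may ramify above $S$. The inertia there has order at most $2$, so a quadratic twist absorbs it. This leads to Corollary \ref{cor:wood}.

\begin{proof}[Proof of Corollary \ref{cor:wood}]
Apply Theorem \ref{thm:tuples} with $k=\Q$ and $T=\{2,3,5,\infty\}$, choosing the split algebra at each place of $T$. By Lemma \ref{lem:independent}, for all large $Y$ we obtain $\gg Y$ surjections $\varphi:\Gamma_\Q\to G_r$ with $\fd=(d)$ and $0<d\leq Y$. Their fields are totally real, and the quadratic resolvent has discriminant $d$. Partial summation gives
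\begin{equation}\label{eq:logsum}
\sum_{\varphi:\ d\leq X^{1/2}}\frac1d\gg\log X.
\end{equation}

Fix a sign. For each $\varphi$ in this sum, let $e\neq1$ run over the odd fundamental discriminants of that sign which are coprime to $d$, are divisible by every prime in $S$, and satisfy $|e|\leq X/d$. Since $X/d\geq X^{1/2}$, the usual count of squarefree integers shows that the number of such $e$ is
\begin{equation}\label{eq:twists}
\gg\frac Xd\prod_{p\mid d}\Big(1-\frac1p\Big)\gg\frac{X}{d\log\log X}.
\end{equation}
Let $\chi_e$ be the character of $\Q(\sqrt e)$. By Lemma \ref{lem:normal} the only quadratic subfield of the field of $\varphi$ is $\Q(\sqrt d)$, so $(\varphi,\chi_e)$ maps onto $H$. Let $M$ be the field that it cuts out. The subfield fixed by $H_0$ is $F=\Q(\sqrt{de})$, which has discriminant $de$.

At a prime dividing $d$, inertia is generated by a conjugate of $(t,1)$. At a prime dividing $e$, it is generated by some $(g,-1)$ with $g\in A_5^r$ and $g^2=1$. No other prime ramifies in $M$, because every prime of $S$ divides $e$. All of these inertia groups meet $H_0$ trivially, so $M/F$ is unramified at the finite primes. It is also unramified at infinity, since $M$ is totally real if $e>0$ and $F$ is imaginary if $e<0$.

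Each $M$ arises from at most $\#\Aut(H)$ pairs $(\varphi,e)$. By \eqref{eq:logsum} and \eqref{eq:twists}, the quadratic fields of the chosen sign with absolute discriminant at most $X$ have
\[\gg\frac{X\log X}{\log\log X}\]
everywhere unramified $(H,H_0)$-extensions in total. There are $O(X)$ such quadratic fields, so the average tends to infinity.
\end{proof}

The involutions outside $H_0$ are the conjugates of $(t,1)$ and the elements $(g,-1)$ with $g\in A_5^r$ and $g^2=1$. They generate $H$ and form $2^r+1$ conjugacy classes. So an infinite average is what \cite{Woo19} predicts for this pair.

\end{document}
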